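\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Evans' conjecture for Latin hypercubes of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Can every partial Latin hypercube of order $n$ with at most $n-1$ entries be
completed? We show that the answer is yes in every fixed dimension once $n$ is
large, and we determine the exceptions with $n$ entries. The proof rests on a
theorem, valid for all orders and dimensions, on completing a sparse partial
Latin hypercube while avoiding a sparse set of forbidden entries.

\section{Introduction}

Let $\Omega$ be a set of size $n$, let $d\ge2$, and put $D=d+1$. The elements
of $\Omega^D$ are called {\em points}. A {\em $k$-flat} is a set obtained by
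fixing $D-k$ coordinates and leaving the other $k$ free; $1$-flats are
{\em lines} and $2$-flats are {\em planes}. A {\em partial Latin hypercube} of
dimension $d$ and order $n$ is a set $W\subseteq\Omega^D$ that meets every
line at most once; its elements are its {\em entries}. If $W$ meets every line,
it is a {\em Latin hypercube}, and a {\em completion} of each of its subsets.
For $d=2$, an entry is a triple (row, column, symbol) of a partial Latin
square, and the planes are the rows, columns and symbols.

Evans \cite{Evans} conjectured in 1960 that a partial Latin square of order $n$
with at most $n-1$ entries always has a completion. H\"aggkvist \cite{Hag78}
proved this for large $n$. Full proofs are due to Smetaniuk \cite{Smet} and to
Andersen and Hilton \cite{AH}, who also found all obstructions with $n$ entries.

The same bound is conjectured to hold in higher dimensions. Denley and \"Ohman
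\cite{DO} and Kuhl and Denley \cite{KD} verified it for cubes under additional
assumptions on the positions of the entries. One difficulty is that the
matching arguments used for squares break down: unlike a Latin rectangle, a
Latin cuboid may not admit another layer \cite{BCMPW}. Keevash's theorems on
designs \cite{Kee1,Kee2} give completions when there are at most $cn$ entries,
for some small $c=c(d)>0$ and large $n$.

In this paper we prove the conjecture in every dimension for large $n$. A line
is {\em empty} if it contains no entry of $W$. A point of an empty line is
{\em blocked} if it is collinear with an entry, and an empty line is
{\em blocked} if all its points are. A blocked line clearly prevents
completion. It takes at least $n$ entries to block a line, and $n$ suffice.

\begin{theorem}\label{evans}
For every $d\ge2$ there is an $n_0$ such that for $n\ge n_0$, a partial Latin
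hypercube of dimension $d$ and order $n$ with at most $n$ entries has a
completion if and only if it has no blocked line. In particular, it has a
completion if it has at most $n-1$ entries.
\end{theorem}

We derive this from a result on sparse completion and avoidance, two problems
that go back to Daykin and H\"aggkvist \cite{DH} and H\"aggkvist \cite{Hag89}.
For squares, linear bounds for all orders were obtained by Bartlett
\cite{Bart} for completion, by Andr\'en, Casselgren and \"Ohman \cite{ACO} for
avoidance, and by Andr\'en, Casselgren and Markstr\"om \cite{ACM} for both at
once. Casselgren and Pham \cite{CP} proved the analogue of the last result for
edge colorings of complete graphs. For cubes, avoidance was proved when $n$ is
a power of $2$ by Casselgren, Markstr\"om and Pham \cite{CMP}, and when $n$ is
even by Casselgren and Pham \cite{CP2}.

A plane is {\em full} if it contains $n$ entries of $W$. We call $W$
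{\em $\alpha$-admissible} if
\begin{itemize}
\item[(i)] every plane is full or contains at most $\alpha n$ entries;
\item[(ii)] every $3$-flat contains at most $\alpha n^2$ entries.
\end{itemize}
A set $F$ of points is {\em $\alpha$-sparse} if it has at most $\alpha n$
points on every line.

\begin{theorem}\label{restricted}
For every $d\ge2$ there is an $\alpha>0$ such that the following holds for
every positive integer $n$. If $W$ is an $\alpha$-admissible partial Latin
hypercube of dimension $d$ and order $n$, and $F$ is an $\alpha$-sparse set
disjoint from $W$, then $W$ has a completion that is disjoint from $F$.
\end{theorem}

Taking $W=\emptyset$ extends the theorems of \cite{CMP,CP2} to odd orders and
to all dimensions. The case with $F=\emptyset$ and no full planes also follows
from \cite{Kee2}. It is the permission to have full planes that leads to the
sharp bound in Theorem \ref{evans}.

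We do not settle the conjecture for orders that are small compared with the
dimension. In that range we have the following bound, which is independent of
$d$.

\begin{theorem}\label{free}
For all $n$ and all $d\ge2$, a partial Latin hypercube of dimension $d$ and
order $n$ with $m$ entries has a completion if $m\le n/4$, and also if $n$ is
even and $m\le n/2-1$.
\end{theorem}

The proof of Theorem \ref{restricted} follows the strategy of Casselgren and
Pham \cite{CP} and its predecessors \cite{ACM,ACO,Bart}: take a standard
object with many small swaps, relabel it at random, and repair it locally.
The swaps are made on subcubes of order $2$, as in \cite{CMP,CP2}. Calculating
with signed sums of such configurations goes back to Graver and Jurkat
\cite{GJ}, and removing negative terms with the help of an algebraic structure
is central in \cite{Kee1}. The main new points are the treatment of odd orders
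in high dimension and of full planes. To deduce Theorem \ref{evans} we deal
with a few crowded places directly and then apply a general completion theorem,
as De Vas Gunasekara and Horsley \cite{DVH} did for block designs.

\section{Terminology, notation and proof outline}

We write $[D]=\{1,\dots,D\}$. The {\em direction} of a line is its free
coordinate. Note that two distinct planes share at most one entry of a partial
Latin hypercube.

A {\em trade} is a formal sum of signed points, its {\em terms}, such that
every line contains equally many positive and negative terms. Repeated terms
are allowed. If $C$ is a Latin hypercube and $T$ is a trade, then
\begin{equation}\label{swap}
\text{$C+T$ is a Latin hypercube if the negative terms of $T$ are distinct
entries of $C$,}
\end{equation}
because the coefficients of $C+T$ are nonnegative integers that add up to $1$
on every line.

Given points $x,x'$ and $J\subseteq[D]$, let $x^J$ be obtained from $x$ by
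replacing $x_l$ with $x'_l$ for all $l\in J$. For $I\subseteq [D]$ put
$$B_I(x,x')=\sum_{J\subseteq I}(-1)^{|J|}x^J .$$
This is a trade within the flat through $x$ whose free coordinates are those in
$I$. We call $\pm B_{[D]}(x,x')$ a {\em box}. For $d=2$, adding a box as in
\eqref{swap} is a swap on a $2$-colored $4$-cycle of $K_{n,n}$.

Constants in $O(\cdot)$ depend only on $D$, and {\em whp} means with
probability $1-O(1/n)$. A random variable $X$ is {\em spread given $Y$} if
$\Pr(X=f(Y))=O(1/n)$ uniformly over all functions $f$. For constant $Y$ we just
say that $X$ is {\em spread}. This property survives changing $X$ on an event
of probability $O(1/n)$, and applying to $X$ an injection that depends on $Y$.
If $X$ is computed from $Y$ and further random choices that are independent of
$(Y,Z)$, and $X$ is spread given $Y$, then $X$ is spread given $(Y,Z)$.

We use two standard tools; see \cite{MR}. The first is the local lemma. If
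finitely many events are determined by independent variables, and for each
event the probabilities of the events sharing a variable with it (itself
included) add up to at most $1/4$, then all the events can be avoided. The
second follows from Azuma's inequality. If $g$ is a function of at most $D$
independent uniformly random permutations of $\Omega$, and a transposition in
one of them changes $g$ by at most $c$, then
$\Pr(g\ge \mathbb{E}g+t)\le\exp(-t^2/(2Dnc^2))$.

The proof of Theorem \ref{restricted} has five steps.

\begin{enumerate}
\item[Step I.] Build a {\em standard Latin hypercube} $C$ from a dihedral group.

\item[Step II.] Show that a sufficiently random point can be put into $C$ by a
random trade of bounded size.

\item[Step III.] Relabel $W$ and $F$ so that they rarely interfere with these
trades.

\item[Step IV.] Form a sum of random boxes that adds $W$ to $C$ and removes the
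entries of $C$ that conflict with $W$ or $F$. This sum has some unwanted
negative terms.

\item[Step V.] Cancel the unwanted terms by the trades of Step II.
\end{enumerate}

\section{Proofs}

We prove Theorem \ref{restricted} first. We take $\alpha$ small in terms of
$D$, and assume that $n\ge n_1$, where $n_1$ is large in terms of $D$ and
$\alpha$. This suffices: if we then replace $\alpha$ by
$\min\{\alpha,n_1^{-2}\}$, both $W$ and $F$ are empty for $n<n_1$.

\begin{proof}[Proof of Theorem \ref{restricted}]
Let $W$ and $F$ be as in the theorem.

\bigskip\noindent
{\bf Step I:} Let $\Gamma$ be the dihedral group of order $2k$, where
$k=\lceil n/2\rceil$. Each element has a {\em type}: it is a rotation or a
reflection. We take $\Omega=\Gamma$ if $n$ is even, and
$\Omega=\Gamma\setminus\{1\}$ if $n$ is odd.

\begin{lemma}\label{quasi}
There is a quasigroup operation $\circ$ on $\Omega$ such that every element of
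$\Omega$ occurs in only $O(1)$ triples $(p,x,q)\in\Gamma^3$ that satisfy exactly
one of the equations $px=q$ and $p\circ x=q$.
\end{lemma}

\begin{proof}
For even $n$ we use the group operation, so let $n$ be odd. Number the
reflections $\tau_a$, $a\in\mathbb{Z}_k$, so that $\tau_a\tau_b=\rho^{a-b}$,
where $\rho$ generates the rotations. Put $g=\lfloor (k-1)/2\rfloor$. There are
disjoint pairs in $\mathbb{Z}_k$ with differences $1,\dots,g$: nest the pairs
with odd differences in one interval and those with even differences in
another, which takes $2g+1\le k$ places. So to each pair $\{x,x^{-1}\}$ of
distinct rotations we can assign its own two reflections $s,t$ with $st=x$.
For every such pair set
\begin{gather*}
x\circ x^{-1}=s,\qquad x^{-1}\circ x=t,\qquad
s\circ s=t\circ t=s,\qquad s\circ t=t\circ s=t,\\
x\circ t=s\circ x=x,\qquad x^{-1}\circ s=t\circ x^{-1}=x^{-1}.
\end{gather*}
Set $u\circ u=u$ for each remaining involution $u$, and keep all other
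products. In the row of any $p\in\Omega$, the altered cells hold the same
symbols as before, except that $1$ is replaced by $p$, the symbol lost with
column $1$. The same is true of columns, so we have a quasigroup. Each element
of $\Omega$ takes part in $O(1)$ deleted or altered cells.
\end{proof}

A triple is {\em clean} if it satisfies both equations. We use the following
consequence of the lemma whenever we claim that a triple is clean whp.
\begin{quote}
If a random triple satisfies one of the two equations whp, and one of its
components is spread given another component that lies in $\Omega$, then the
triple is clean whp.
\end{quote}

Fix $\omega\in\Omega$. For a point $z$, define $L_l=L_l(z)$ and $R_l=R_l(z)$,
$0\le l\le D$, by
$$L_0=R_D=\omega,\qquad L_{l-1}\circ z_l=L_l,\qquad R_{l-1}\circ z_l=R_l .$$
Thus $L_l$ is a function of $z_1,\dots,z_l$, and $R_l$ is a function of
$z_{l+1},\dots,z_D$; both are bijective in each argument. The
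{\em standard Latin hypercube} is $C=\{z: L_D(z)=\omega\}$.

Define $z^*$ by $L_{l-1}\circ z^*_l=R_l$. Then $z_l^*$ does not depend on
$z_l$ and is bijective in every other coordinate of $z$. Let $z[K]$ be obtained
from $z$ by replacing $z_l$ with $z^*_l$ for all $l\in K$. In particular,
$z[l]=z[\{l\}]$ is the entry of $C$ on the line through $z$ in direction $l$.
The {\em left} and {\em right triples} of $z$ at $l$ are $(L_{l-1},z_l,L_l)$
and $(R_{l-1},z_l,R_l)$.

\bigskip\noindent
{\bf Step II:} For odd $n$, the fixed coordinates of a random point may force
some of its triples to be unclean. We record these positions in a set $S$ and
use induction on $|S|$.

The {\em segments} of a set $S\subseteq[D]$ are the maximal intervals of
$[D]\setminus S$. Its {\em pieces} are its segments and the singletons $\{l\}$,
$l\in S$. Let $I=[i,j]$ be a segment with $i<j$. A random point $y$ is
{\em $(S,I)$-regular} if
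\begin{itemize}
\item[(R1)] whp all left and right triples of $y$ are clean, except possibly
left triples at positions of $S$ before $I$ and right triples at positions of
$S$ after $I$;
\item[(R2)] $L_j(y)$ and $R_{i-1}(y)$ are spread given the coordinates of $y$
outside $I$;
\item[(R3)] for every $l$, one of $L_{l-1}(y)$ and $R_l(y)$ is spread given the
other.
\end{itemize}
For example, let $y$ be uniformly distributed in a flat of dimension at least
$2$, and let $I$ be the smallest interval containing the free coordinates. Then
$y$ is $([D]\setminus I,I)$-regular.

\begin{lemma}\label{local}
For every such pair $(S,I)$ there is a random procedure that assigns to a point
$y$ a trade $\T(y)$, and either succeeds or fails. The terms of $\T(y)$ are
indexed by a fixed set of size $O(1)$, and $y$ is a positive term. In case of
success, the negative terms are distinct entries of $C$. Moreover,
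\begin{itemize}
\item[(a)] for every point $p$,
$$\sum_{y\in\Omega^D}\Pr\big(\text{success, and $p$ is a negative term of
$\T(y)$}\big)=O(n).$$
\end{itemize}
If the procedure is applied to an $(S,I)$-regular random point $y$, then
\begin{itemize}
\item[(b)] it succeeds whp;
\item[(c)] each coordinate of each term is the corresponding coordinate of $y$
or is spread;
\item[(d)] each negative term is either spread given $y$, or whp equal to
$y[l]$ for some fixed $l$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|S|$. Except in the proof of (a), we assume that $y$ is
$(S,I)$-regular. All choices below are uniform and independent. Put
$A_l=L_l(y)$ for $l<i$, and $A_l=R_l(y)$ for $l\ge j$.

\medskip\noindent
{\em The coordinates in $I$.} For a point $z$ that agrees with $y$ outside $I$,
put
$$e(z)=A_j(A_{i-1}z_i\cdots z_j)^{-1}\in\Gamma .$$
For $l\in I$, choose $y'_l\in\Omega$ of the same type as $y_l$ if $e(y)$ is a
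reflection, and of the other type if not. Then $e(y^J)$ is a reflection for
every $J\subseteq I$ of odd size. Let
$$T=B_I(y,y')+\sum_{J\subseteq I,\ |J|\text{ odd}}B_I\big(y^J,(y^J)^*\big),$$
where we cancel the two occurrences of each $y^J$ with $|J|$ odd. The remaining
terms are the positive terms $y^J$ with $|J|$ even, and the terms $y^J[K]$ of
sign $(-1)^{|K|}$, with $|J|$ odd and $\emptyset\ne K\subseteq I$.

Let $z=y^J$ with $J\ne\emptyset$, and let $l\in I$. The left triple of $z$ at
$l$ is either that of $y$, or one of its first two components is spread given
the other. Hence it is clean whp, and similarly so is the right triple.
Condition (R3) holds for $z$ at $l$: it is inherited from $y$ if $J=\{l\}$, and
otherwise we use $y'_m$ for some $m\in J\setminus\{l\}$. Thus $z^*_l$ is spread,
and $(L_{l-1},z^*_l,R_l)$ is clean whp.

Suppose that $|J|$ is odd, and put $e=e(z)$. Whp $R_l=eL_l$ for
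$i-1\le l\le j$. Since $e^2=1$, it follows that $R_{l-1}z^*_l=L_l$. Take
$m\in J$. If $m\ne l$, one of $R_{l-1},L_l$ is spread given the other; if $m=l$,
then $L_l$ is spread given $z^*_l$. So $(R_{l-1},z_l^*,L_l)$ is clean whp as
well. In words, multiplication by $z_l$ preserves each of the two
{\em tracks} $(L_l)$ and $(R_l)$, and multiplication by $z_l^*$ interchanges
them. In particular, whp all negative terms of $T$ lie in $C$.

\medskip\noindent
{\em The other coordinates.} For $l\in S$, choose $y'_l\in\Omega$. For each
segment other than $I$, choose a reflection $u$, and put
$y'_l=A_{l-1}^{-1}uA_l$ for every $l$ in this segment. (If this is not in
$\Omega$, take $y_l'=\omega$.) Whp the triples
$$(A_{l-1},y_l,A_l),\quad (uA_{l-1},y_l,uA_l),\quad (A_{l-1},y'_l,uA_l),\quad
(uA_{l-1},y'_l,A_l)$$
are clean; the first by (R1), and the others because $u$ is random. So $y_l$
preserves the tracks $(A_l)$ and $(uA_l)$, and $y'_l$ interchanges them. Call
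the outcome {\em sound} if the left and right triples of $y$ in $I$, and all
triples shown above to be clean whp, are indeed clean.

Let $U$ be the sum of $(-1)^{|M|}T^M$ over all $M\subseteq[D]\setminus I$,
where $T^M$ is obtained by replacing $y_l$ with $y'_l$, for $l\in M$, in every
term. Then $U$ is a trade. Consider a term $v=q^M$ of $U$, where $q$ is a term
of $T$. A piece $P$ is {\em active} for $v$ if $P=I$ and $q$ is positive, or if
$P\ne I$ and $|M\cap P|$ is odd. The term $v$ is negative exactly when it has
an even number of active pieces.

For a piece $P=[a,b]$, let $\phi_P$ be the permutation
$p\mapsto(\cdots(p\circ v_a)\cdots)\circ v_b$ of $\Omega$. If the outcome is
sound and $P$ is inactive, then $\phi_P(A_{a-1})=A_b$. So a term with no active
piece lies in $C$.

If $P$ is active, then $\phi_P(A_{a-1})$ and $\phi_P^{-1}(A_b)$ are spread given
the coordinates of $v$ outside $P$. Indeed, if $P\ne I$, they are whp injective
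functions of the choice made for $P$, so they are even spread given $y$ and all
other choices. If $P=I$, they are whp equal to $L_j(y^J)$ and $R_{i-1}(y^J)$,
where $q$ is $y^J$ or $y^J[K]$. Here we use (R2) if $J=\emptyset$, and $y'_m$
with $m\in J$ otherwise. Consequently:
\begin{itemize}
\item[$(*)$] If $P=[a,b]$ is the first active piece and $l\ge b$, then $L_l(v)$
is spread given the coordinates of $v$ outside $P$. If $P$ is the last active
piece and $l<a$, the same holds for $R_l(v)$.
\end{itemize}
In particular, whp a term with an active piece is not in $C$.

\medskip\noindent
{\em The recursion.} A {\em child} is a negative term $v$ of $U$ that has active
pieces, and hence at least two. Let $H$ be the smallest interval containing
them, let $S'=S\setminus H$, and let $I'$ be the segment of $S'$ containing $H$.
As $H$ contains two pieces, $|S'|<|S|$.

The child $v$ is $(S',I')$-regular. Indeed, (R2) and (R3) follow from $(*)$,
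since every position is after the first active piece or before the last one.
By $(*)$, the left triples after the first active piece are clean whp. Up to
and including this piece, the left triples in segments follow the tracks, and
at an active singleton of $S$ the coordinate $v_l$ is a fresh choice. So whp
the only unclean left triples are at positions of $S$ before $H$. Right triples
are symmetric, and (R1) follows.

We define $\T(y)=U+\sum_v\T(v)$, summing over the children and cancelling each
child $v$ against the positive term $v$ of $\T(v)$. The procedure succeeds if
the outcome is sound, it succeeds for all children, and the negative terms of
$\T(y)$ are distinct. Every coordinate of a term of $U$ is of the form $y_l$,
$y'_l$ or $(y^J)^*_l$, so (c) holds by induction.

\medskip\noindent
{\em Proof of (b) and (d).} By induction, a negative term of $\T(v)$ is whp
some $v[l]$, or is spread given $v$. In the latter case it is spread given
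$y$, $U$ and the trades of all other children. It therefore suffices to
consider the list consisting of the terms of $U$ with no active piece and the
points $v[l]$, for all children $v$ and all $l$.

A member $q^M$ or $q^M[l]$ of the list has a coordinate $y'_m$ with $m\in M$,
and so is spread given $y$, unless it is a negative term $q$ of $T$, or equals
$q[l]$ with $q$ positive and $l\notin I$. Every term of $T$ other than $y$ and
the terms $y^{\{l\}}[l]=y[l]$ has a coordinate in $I$ that is spread given $y$.
This proves (d). For (b), we show that whp the members of the list are distinct.

First compare two negative terms $y^J[K]$ and $y^{J'}[K']$ of $T$. If $J=J'$,
they differ whp, because the two tracks are different. If $m\in J\setminus J'$,
the second term does not depend on $y'_m$, while the first is injective in
$y'_m$ unless $K=\{m\}$. As $|J\triangle J'|\ge2$, the only remaining case is
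that $J\setminus J'=K$ and $J'\setminus J=K'$ are singletons. The common value
of the two terms would then be the positive term $y^{J\cap J'}$, which whp is
not in $C$. So whp the negative terms of $T$ are distinct entries of $C$.

By \eqref{swap}, applied in the flat containing $T$, whp any two terms of $T$
of the same sign differ in at least two coordinates. Terms of opposite signs
differ, as only the negative ones lie in $C$. Also $y'_l\ne y_l$ for
$l\notin I$. Hence whp any two negative terms of $U$ differ in at least two
coordinates.

The only coincidence left to exclude is $v[l]=\tilde v[m]$, where $v,\tilde v$
are children and $l\ne m$. It would imply $x\in C$, where $x$ is obtained from
$v$ by replacing $v_l$ with $\tilde v_l$.
\begin{itemize}
\item Suppose that $l\in I$; the case $m\in I$ is symmetric. Since $v$ has two
active pieces, its first active piece is before $I$ or its last one is after
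$I$. Assume the former, and let $[a,b]$ be this piece. Then $L_b(x)=L_b(v)$ is
spread given $y$ and the choices for all other pieces, and these determine
$R_b(x)$. So whp $x\notin C$. The latter case is symmetric.
\item Suppose that $l,m\notin I$. Then whp a coincidence is possible only if
$v$ and $\tilde v$ come from the same term of $T$. Now $x$ is $v$ or a positive
term of $U$. It has an active piece, so whp $x\notin C$.
\end{itemize}

\noindent
{\em Proof of (a).} Let there be $t$ pieces, and let $v$ be a term of $U$ with
$g$ active pieces. We count the pairs consisting of a point $y$ and a sound
outcome for which $v=p$. Given $p$, the values $A_{a-1}$ and $A_b$ at the ends
of an inactive piece determine each other. Since $A_0=A_D=\omega$, there are at
most $n^{\max\{g-1,0\}}$ possibilities for the values at the ends of all pieces.
Fix these values.

For a piece $P\ne I$, the choice made for $P$ now determines $y$ on $P$. This
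choice has $O(n)$ possible values if $P$ is inactive, and at most one if $P$ is
active. For the piece $I$, the term of $T$ in question is $y^J$ or $y^J[K]$. In
the second case $y^J$ is determined on $I$ by $p$ and the reflection $e(y^J)$,
which is itself determined if $|K|$ is even. Given $y^J$ on $I$, there are at
most $n^{|I|}$ possibilities for $y$ and $y'$ on $I$.

So there are $O(n^{\max\{g-1,0\}+|I|+t-g})$ pairs. Each outcome has probability
$O(n^{-|I|-t+1})$. Therefore $\sum_y\Pr(\text{sound and }v=p)$ is $O(n)$ if
$g=0$, and $O(1)$ if $v$ is a child. Together with (a) for the children, this
proves (a).
\end{proof}

When $y$ is uniformly distributed in a flat, $\T(y)$ always refers to the pair
$(S,I)$ in the example preceding Lemma \ref{local}.

\bigskip\noindent
{\bf Step III:} Let $F^+$ be the union of $F$ and all lines that meet $W$.
Call a flat {\em open} if it has dimension at least $2$ and is not a full
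plane. An open $k$-flat contains at most $\alpha n^{k-1}$ entries of $W$.

The density of $F^+$ in an open $k$-flat $\Phi$ is at most $(D+1)\alpha$.
Indeed, $F$ covers at most $\alpha n^k$ points of $\Phi$, and so do the lines
meeting $W$ in any one free direction of $\Phi$. A line in another direction
$l$ has at most one point in $\Phi$. The lines of direction $l$ that meet
$\Phi$ form a $(k+1)$-flat, which contains at most $\alpha n^k$ entries.

\begin{lemma}\label{relabel}
Keeping $C$ fixed, we can relabel $W$ and $F$ by a permutation of $\Omega$ in
each coordinate so that for every open $k$-flat $\Phi$,
\begin{itemize}
\item[(a)] $|C\cap F^+\cap\Phi|\le(D+2)\alpha n^{k-1}$;
\item[(b)] if $y$ is uniformly distributed in $\Phi$, then each term of $\T(y)$
lies in $F^+$ with probability at most $(D+2)\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be any flat of dimension at least $2$. Let $v$ be a uniformly random
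entry of $C\cap\Phi$, or a term of $\T(y)$ with $y$ uniform in $\Phi$. By
Lemma \ref{local}(c), there is a set $V$, containing the free coordinates of
$\Phi$, such that $v_l$ is spread for $l\in V$ and constant for $l\notin V$.
Let $\Psi\supseteq\Phi$ be the flat with free coordinates $V$. If $\Phi$ is
open, then so is $\Psi$.

Choose the $D$ permutations at random, and condition on those for the
coordinates outside $V$. This decides whether $\Psi$ is open. The probability
$g=\Pr(v\in F^+)$, taken over $v$, is a function of the other permutations. Its
mean is the density of $F^+$ in $\Psi$, and a transposition changes it by
$O(1/n)$. Hence the probability that $\Psi$ is open and $g>(D+2)\alpha$ is
exponentially small in $n$. There are only $O(n^D)$ choices of $\Phi$ and $v$.
\end{proof}

From now on we assume that (a) and (b) hold.

\bigskip\noindent
{\bf Step IV:} Put $W'=W\setminus C$ and $C'=(C\cap F^+)\setminus W$. We have
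to add the entries of $W'$ and remove those of $C'$. Every line that meets $W'$
also meets $C'$.

\begin{lemma}\label{boxes}
There is a random trade $X$, formed from a sum of boxes by cancelling terms,
with the following properties.
\begin{itemize}
\item[(a)] The boxes are determined by independent variables. Each box uses
$O(1)$ variables, and each variable is used by $O(1)$ boxes.
\item[(b)] The positive terms of $X$ are the entries of $W'$, and points with at
least one uniformly distributed coordinate that is independent of the others.
\item[(c)] The negative terms of $X$ are the entries of $C'$, and points, called
{\em roots}, each of which is uniformly distributed in an open flat.
\item[(d)] The expected number of roots equal to any given point is
$O(\alpha/n)$.
\item[(e)] If $y,\tilde y$ are different roots and $l,m\in[D]$, then whp
$y[l]\ne\tilde y[m]$.
\end{itemize}
\end{lemma}

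\begin{proof}
All variables are uniformly distributed in $\Omega$. Give each line $\ell$ a
variable $\lambda(\ell)$. For a point $x$, let $x'_l$ be the variable of the
line through $x$ in direction $l$. We start with
\begin{equation}\label{start}
\sum_{w\in W'}B_{[D]}(w,w')-\sum_{c\in C'}B_{[D]}(c,c').
\end{equation}
We cancel each negative term $w^{\{l\}}$ against the positive term $c^{\{l\}}$,
where $c=w[l]$.

Next, let $\Pi$ be a full plane with free coordinates $i,j$. For $x\in\Pi$
write $\hat x=x^{\{i,j\}}$. We shall cancel all terms $\hat w$ and $\hat c$ of
\eqref{start} with $w,c\in\Pi$. Regard the $2n$ lines of $\Pi$ as the vertices,
and its points as the edges, of a complete bipartite graph. Then $W\cap\Pi$ and
$C\cap\Pi$ are perfect matchings, and $(W'\cup C')\cap\Pi$ is their symmetric
difference. Cut each cycle $\ell_1\ell_2\cdots\ell_{2t}$ of this difference into
$4$-cycles by the chords $\ell_a\ell_{2t+1-a}$, $1<a<t$.

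In each $4$-cycle we give the edges alternating signs. We can do this so that
edges of $W'$ are negative, edges of $C'$ are positive, and each chord has
opposite signs in its two $4$-cycles: orient the $4$-cycles consistently with
the long cycle, and let the sign of an edge record the part in which it starts.
For a $4$-cycle $Q$, let $T_Q$ be the signed sum of the points $\hat x$ over its
four edges $x$. Introduce a new variable $r_{Q,l}$ for each $l\notin\{i,j\}$,
and add the box
$$\sum_{M\subseteq[D]\setminus\{i,j\}}(-1)^{|M|}T_Q^M,$$
where $T_Q^M$ has the coordinates $l\in M$ replaced by $r_{Q,l}$. The terms with
$M=\emptyset$ cancel in pairs on the chords, and against the terms $\hat w$ and
$\hat c$ on the other edges. Doing this for every full plane gives $X$.

Every line lies in $D-1$ planes and, in each, on at most two $4$-cycles. So (a)
holds. The coordinates of each term are constants or distinct variables, and
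(b) and (c) follow from the cancellations.

For (d), consider the roots that are uniformly distributed in a given open
$k$-flat $\Phi$. They come from points of $W'\cup C'$ in $\Phi$, or from
$4$-cycles of full planes contained in $\Phi$. There are $O(|W\cap\Phi|)$ such
$4$-cycles. By Lemma \ref{relabel}(a), there are thus $O(\alpha n^{k-1})$ such
roots. Each equals a given point of $\Phi$ with probability $n^{-k}$, and a
point lies in $O(1)$ flats.

For (e), suppose first that $l\ne m$. If $y[l]=\tilde y[m]$, then replacing
$y_l$ with $\tilde y_l$ in $y$ gives an entry of $C$. This point has independent
coordinates, at least one of which is a variable. So it lies in $C$ with
probability $1/n$.

If $l=m$, it suffices to show that $y$ and $\tilde y$ cannot have the same
constant or the same variable in every coordinate other than $l$. Suppose they
do. They are not in the same box, since they have the same sign. If both boxes
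are from \eqref{start}, these share exactly one variable, and one of them
belongs to some $w\in W'$. But a root in the box of $w$ has at least three
variables, two of which would be shared.

So we may assume that $y$ is in the box of a $4$-cycle $Q$. No other box uses
the variables $r_{Q,\cdot}$. Hence $y$ is obtained from $\hat x$, for an edge
$x$ of $Q$, by changing only the coordinate $l$. The box of $\tilde y$ uses the
variables of both lines of the plane through $x$. It is therefore the box of $x$
in \eqref{start}, or the box of the other $4$-cycle of this plane containing
$x$. As $\hat x$ was cancelled, $\tilde y$ too is obtained from $\hat x$ by
changing the coordinate $l$. But $\hat x$ has opposite signs in the two boxes,
and hence so have $y$ and $\tilde y$, a contradiction.
\end{proof}

\bigskip\noindent
{\bf Step V:} For every root $y$ of $X$ we construct $\T(y)$, using new
independent choices. We wish to avoid the following events.
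\begin{itemize}
\item For a positive term $v$ of $X$ other than an entry of $W'$: $v\in F$.
This has probability at most $\alpha$, by Lemma \ref{boxes}(b).
\item For a root $y$: the procedure fails, or some term of $\T(y)$ lies in
$F^+$. This has probability $O(\alpha)$, by Lemmas \ref{local}(b) and
\ref{relabel}(b).
\item For two roots $y,\tilde y$: both procedures succeed, and $\T(y)$ and
$\T(\tilde y)$ have a common negative term.
\end{itemize}
Fix $y$ and consider the events of the third kind. There are $O(1)$ roots
$\tilde y$ whose boxes share a variable with that of $y$. For each of them the
event has probability $O(1/n)$, by Lemmas \ref{local}(d) and \ref{boxes}(e).
The trades of the other roots are independent of $\T(y)$. By Lemmas
\ref{local}(a) and \ref{boxes}(d), the expected number of successful trades that
have a given point as a negative term is $O(\alpha/n)\cdot O(n)=O(\alpha)$. So
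the events of the third kind involving $y$ have total probability $O(\alpha)$.

By Lemma \ref{boxes}(a), the events sharing a variable with any given event
have total probability $O(\alpha)\le1/4$. By the local lemma, we can avoid all
of them.

Now form $X+\sum_y\T(y)$ and cancel the roots. The negative terms of this trade
are the entries of $C'\subseteq F^+$ and distinct entries of $C\setminus F^+$.
By \eqref{swap}, adding it to $C$ gives a Latin hypercube. We have added $W'$
and removed no entry of $W\cap C$, so it contains $W$. We have removed
$C\cap F$ and added no point of $F$, so it is disjoint from $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evans}]
Let $W$ have at most $n$ entries and no blocked line, and let $\alpha$ be given
by Theorem \ref{restricted}. Call a plane {\em heavy} if it contains more than
$\alpha n/2$ entries. Since two planes share at most one entry, the number $h$
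of heavy planes is at most $3/\alpha$ for large $n$. We shall make all heavy
planes full by adding entries inside them. Afterwards every other plane has at
most $\alpha n/2+h$ entries, and there are at most $(h+1)n$ entries in total.
So Theorem \ref{restricted} applies with $F=\emptyset$.

Consider a plane $\Pi$ with $n-m$ entries, $m\geq 1$. Its empty lines cross in
an $m\times m$ array. The entries in $\Pi$ block no point of this array, and
any other entry blocks at most one. By Hall's theorem, $\Pi$ can be made full
unless some $a\times b$ subarray, or its transpose, consists of blocked points,
where
\begin{equation}\label{hall}
a+b=m+1,\qquad 1\le a\le b .
\end{equation}
If $a=1$, then $\Pi$ contains a blocked line. There is nothing to do if $h=0$,
so we have two cases.

\medskip\noindent
{\bf Case 1.} $h=1$.

There are at most $m$ entries outside the heavy plane. So \eqref{hall} would
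give $ab\le m$, which forces $a=1$, contrary to our assumption.

\medskip\noindent
{\bf Case 2.} $h\ge2$.

Now every plane misses at least $\alpha n/2-1$ entries of $W$. Call an empty
line {\em critical} if $W$ blocks at least $n-hD$ of its points. There is at
most one critical line. Indeed, for two such lines, at least $n-2hD$ entries
would block a point on both. Each of these entries lies in one of the $D-1$
planes through the first line, and in one of the $D-1$ planes through the
second. At most one plane contains both lines, so all but $(D-1)^2$ of these
entries would lie in a single plane. This is impossible for large $n$.

If a heavy plane contains the critical line, we add an unblocked point of this
line as an entry. Then we fill the heavy planes one at a time. Suppose that we
have reached $\Pi$, and let $\ell$ be a line of $\Pi$ that is still empty. No
previously filled plane contains $\ell$, so each has at most one entry in every
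plane through $\ell$. Thus the added entries block at most $hD$ points of
$\ell$. As $\ell$ is not critical, it is not blocked, and so $a\ge2$ in
\eqref{hall}.

At most $h$ added entries lie in $\Pi$. Hence $m\ge\alpha n/2-1-h$, and at most
$m+h$ entries of $W$ lie outside $\Pi$. It follows that
$$a(b-hD)\le m+h .$$
For large $n$ this fails both when $a=2$ and $b=m-1$, and when $a\ge3$ and
$b\ge m/2$. So $\Pi$ can be made full.
\end{proof}

For the last theorem we reverse the order of the construction: we choose the
swaps first, and then build a Latin hypercube that admits them.

\begin{proof}[Proof of Theorem \ref{free}]
For $w\in W$, write $w_{\le l}=w_{<l+1}$ for the prefix $(w_1,\dots,w_l)$, and
$w_{>l}=w_{\ge l+1}$ for the suffix $(w_{l+1},\dots,w_D)$. For $1\le l<D$, let
$E_l$ be the disjoint union of the set of prefixes $w_{\le l}$ and the set of
suffixes $w_{>l}$. Since $|E_l|\le 2m\le n$, we may regard $E_l$ as a subset of
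$\Omega$, in such a way that $w_{\le1}=w_1$ and $w_{\ge D}=w_D$.

Put $w'_1=w_{>1}$ and $w'_D=w_{<D}$. For $1<l<D$, choose distinct symbols $w'_l$,
$w\in W$, that occur in coordinate $l$ of no entry of $W$. Any $D-1$ coordinates
determine an entry of $W$. So for every $l$, including $1$ and $D$, the symbol
$w'_l$ is unused in coordinate $l$ and determines $w$.

For $1<l<D$, consider the triples
$$(w_{<l},w_l,w_{\le l}),\quad (w_{\ge l},w_l,w_{>l}),\quad
(w_{<l},w'_l,w_{>l}),\quad (w_{\ge l},w'_l,w_{\le l})\qquad(w\in W).$$
Any two components of one of these triples determine the third, so they form a
partial Latin square. It uses at most $2m$ rows, columns and symbols. If
$n\ge4m$, it has a completion of order $n$, since a partial Latin square of
order $r$ embeds in a Latin square of any order at least $2r$ \cite{Evans}.

Suppose instead that $n$ is even and $m\le n/2-1$. Divide the rows and the
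symbols into halves that separate prefixes from suffixes, and the columns into
halves that separate the $w_l$ from the $w'_l$. The four kinds of triples then
lie in the four quadrants, and each quadrant has at most $n/2-1$ entries. By
Evans' conjecture for squares \cite{AH,Smet}, each quadrant can be completed on
its half of the symbols. Quadrants in the same rows or columns use different
halves, so we again obtain a completion.

In either case, let $\circ_l$ be the resulting quasigroup, and let $C$ be the
Latin hypercube
$$\big(\cdots(x_1\circ_2x_2)\cdots\big)\circ_{D-1}x_{D-1}=x_D .$$
Multiplication by $w_l$ preserves the track of prefixes of $w$ and the track of
suffixes of $w$, and multiplication by $w'_l$ interchanges them. Hence
$w^J\in C$ whenever $|J|$ is odd. These points are all distinct, since each has
a coordinate $w'_l$. By \eqref{swap}, $C+\sum_{w\in W}B_{[D]}(w,w')$ is a Latin
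hypercube, and it contains $W$.
\end{proof}

\end{document}
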